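\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\bV}{{\bar V}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[$\A^1$-fibrations on Gizatullin surfaces]
{Uniqueness of $\A^1$-fibrations on Gizatullin surfaces by degree reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R05, 14R20, 14R25}
\keywords{Gizatullin surface, $\A^1$-fibration, extended divisor}

\begin{document}

\begin{abstract}
Flenner, Kaliman and Zaidenberg proved that a Gizatullin surface with a
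distinguished and rigid extended divisor carries, up to conjugation, only
its two standard $\A^1$-fibrations. We give a short proof, which covers
singular surfaces and also yields the uniqueness of the standard completion.

The hypothesis forces the extended divisor of the reverse completion to be
distinguished as well. Consequently the triangular maps along both standard
fibrations are automorphisms of the surface, and they reduce any
$\A^1$-fibration to a standard one by lowering a degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two $\A^1$-fibrations $\varphi,\varphi':V\to\A^1$ on a normal affine
surface $V$ over $\C$ are {\em conjugate} if
$\varphi'=\beta\circ\varphi\circ\alpha$ with $\alpha\in\Aut(V)$ and
$\beta\in\Aut(\A^1)$. Counting the conjugacy classes is of interest mainly
for {\em Gizatullin surfaces}, those which have a completion whose boundary
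is a {\em zigzag}, i.e., a chain of smooth rational curves. There is one
class on the plane \cite{Ren} and on the surfaces $xy=P(z)$ \cite{Dai},
while other Gizatullin surfaces carry continuous families of classes
\cite{BD,FKZ2}.

Apart from $\A^2$ and $\A^1\times\C^*$ (see Remark \ref{small}), every
Gizatullin surface has a {\em standard completion} $(\bV,D)$, whose boundary
$D=C_0+\ldots+C_n$ has self-intersection numbers
\begin{equation}\label{zigzag}
[[0,0,w_2,\ldots,w_n]],\qquad n\ge2,\quad w_i\le-2,
\end{equation}
see \cite{DaGi,Du}. The pencil $|C_0|$ defines an $\A^1$-fibration $\Phi_0$
on $V$. On the minimal resolution of $\bV$, its degenerate fiber and $D$
together form the {\em extended divisor} $D_\ext$. Reversing the zigzag
gives a second standard completion $(\bV^\vee,D^\vee)$, with fibration
$\Phi_0^\vee$ and extended divisor $D^\vee_\ext$.

Our aim is a simple proof of the main result of Flenner, Kaliman and
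Zaidenberg \cite[Theorems 0.1 and 5.2]{FKZ1}. Its two hypotheses are
recalled in Definitions \ref{dist} and \ref{rigid}.

\begin{thm}\label{main}
Let $(\bV,D)$ be a standard completion of a Gizatullin surface $V$. If
$D_\ext$ is distinguished and rigid, then the following hold.
\begin{enumerate}[(a)]
\item Every $\A^1$-fibration $V\to\A^1$ is conjugate to $\Phi_0$ or to
$\Phi_0^\vee$.
\item Every standard completion of $V$ is isomorphic, as a pair, to
$(\bV,D)$ or to $(\bV^\vee,D^\vee)$.
\end{enumerate}
\end{thm}

The proof in \cite{FKZ1} links two completions by a symmetric birational
transformation of their boundaries. It constructs a moduli space of such
transformations, identifies this with an affine space, and trivializes the
universal family. Kovalenko \cite{Ko} later studied surfaces of this kind,
chiefly smooth ones, through the factorization theorem of Blanc and Dubouloz
\cite{BD} and the matching principle of \cite{FKZ2}.

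We use none of these results. Our tools are elementary facts on blowups and
on fibers of $\PP^1$-fibrations. Rigidity enters only through the following
statement, which appears to be new.

\begin{thm}\label{dual}
If $D_\ext$ is distinguished and rigid, then $D_\ext^\vee$ is distinguished.
\end{thm}

Several ideas come from earlier work. The fibration used to prove Theorem
\ref{dual} is the correspondence fibration of \cite[\S3]{FKZ2} and
\cite[\S3]{FKZ3}. Lemma \ref{shear} replaces the family in
\cite[Proposition 1.21]{FKZ1} by a $\C_+$-action and keeps its case
distinction. Lemma \ref{jump} uses the way of moving a feather found in
\cite[Propositions 2.14 and 2.16]{FKZ1}. For the role of triangular maps
compare \cite[Lemma 2.2.3]{BD}. Degree reduction is the classical method for
the plane \cite{Ju,Ren}; see \cite{La} for a geometric treatment through
base points at infinity. All that we need of these ideas is proved below.

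In Section 1 we show that triangular maps act on $V$ when $D_\ext$ is
distinguished. Section 2 contains the proof of Theorem \ref{dual}. The
reduction step, valid on any Gizatullin surface, is established in Section
3, and Theorem \ref{main} is deduced in Section 4. We do not revisit the
applications to $\C^*$-actions given in \cite{FKZ1}.

\section{Gizatullin surfaces}

\subsection{Fibers of $\PP^1$-fibrations}
A curve and its proper transforms are denoted by the same letter. For
reduced divisors, $P\ominus Q$ is the sum of the components of $P$ not
contained in $Q$. A divisor, possibly empty or disconnected, is {\em
contractible} if it can be blown down to smooth points. A blowup at a node of
a simple normal crossing (SNC) divisor is called {\em inner}.

\begin{sit}\label{fibers}
On a smooth projective rational surface, a smooth rational curve of
self-intersection $0$ is a fiber of a $\PP^1$-fibration over $\PP^1$. Every
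fiber $G$ of such a fibration has the following classical properties, see
e.g.\ \cite[Ch.~3, Lemma 1.4.1]{Miy} and \cite[III.8.2, V.4.3]{BHPV}.
\begin{enumerate}
\item[(F1)] The support of $G$ is an SNC tree of smooth rational curves, in
which a $(-1)$-curve has at most two neighbors. Its intersection form is
degenerate, and is negative definite on every proper subset of the
components.
\item[(F2)] A section meets just one component of $G$. It does so
transversally, and this component has multiplicity $1$. If $H$ is any
component of multiplicity $1$, then $G\ominus H$ is contractible.
\end{enumerate}
\end{sit}

\subsection{Extended divisors and reversion}

\begin{sit}\label{setup}
We fix a completion $(\bV,D)$ as in (\ref{zigzag}) and let $X$ be the
minimal resolution of $\bV$. Since $V$ is affine, the complete curves in
$X\setminus D$ are exceptional, so none of them is a $(-1)$-curve.

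Let $x,y:X\to\PP^1$ be the fibrations with $x^*(\infty)=C_0$ and
$y^*(\infty)=C_1$, normalized so that $C_2+\ldots+C_n$ lies in the reduced
fiber $D_{(e)}=x^{-1}(0)$. We regard $x$ and $y$ also as regular functions
on $V$. By definition
$$
\Phi_0=x\qquad\mbox{and}\qquad D_\ext=C_0+C_1+D_{(e)}.
$$
The chain $C_2+\ldots+C_n$ is negative definite and so is not a full fiber.
Hence $x:V\to\A^1$ is surjective.

A fiber of $x$ over a point of $\C^*$ meets $D$ only on the section $C_1$.
It is irreducible, for otherwise (F2) would give a $(-1)$-curve in
$X\setminus D$. Thus every complete curve disjoint from $C_0+C_1$ lies in
$D_{(e)}$. As $C_0.C_1=1$, the morphism
$$
\Phi=(x,y):X\to\PP^1\times\PP^1
$$
is birational. It is the contraction of $D_{(e)}\ominus C_2$.
\end{sit}

\begin{sit}\label{feathers}
The connected components of $D_\ext\ominus D$ are called {\em feathers}.
Since $D_\ext$ is a tree, a feather $\fF$ has a single component $B$ meeting
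$D$, its {\em bridge}. It is well known \cite{Du} that $\fF$ is a chain
\begin{equation}\label{feather}
\fF=B+R_1+\ldots+R_s,\qquad s\ge0,\quad B^2\le-1,\quad R_i^2\le-2.
\end{equation}
Indeed, $\fF\ominus B$ contains no $(-1)$-curve, so $B$ is the first curve
of $\fF$ to be contracted by $\Phi$. By (F1) it has at most one neighbor in
$\fF$, to which the same argument then applies.

We let $D_\ext^{>i}$ be the union of the connected components of
$D_\ext\ominus C_i$ not containing $C_0$. For $i<n$, the one which contains
$C_{i+1}$ is denoted by $D_\ext^{\ge i+1}$. The others are the feathers
attached to $C_i$.
\end{sit}

\begin{sit}\label{reversion}
An inner elementary transformation at a $0$-curve of a zigzag blows up a node
on this curve and then contracts its proper transform. Applying such
transformations at $C_1$, then at $C_2$, and so on up to $C_{n-1}$, one
moves the pair of zeros in (\ref{zigzag}) to the right. This gives
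completions $X=X_2,X_3,\ldots,X_{n+1}$ of $X\setminus D$. With $j=n+2-t$,
the boundary of $X_t$ is the chain
\begin{equation}\label{Xt}
\underbrace{C_n^\vee+\ldots+C_j^\vee}_{\Delta^\vee}+\,C_{t-1}+
\underbrace{C_t+\ldots+C_n}_{\Delta}
\end{equation}
with weights $[[w_2,\ldots,w_{t-1},0,0,w_t,\ldots,w_n]]$, the $0$-curves
being $C_j^\vee$ and $C_{t-1}$. The passage to $X_{t+1}$ replaces $C_{t-1}$
by $C^\vee_{j-1}$ and leaves the complement of this curve unchanged.

The surface $X^\vee=X_{n+1}$ is the minimal resolution of the {\em reverse
completion} $(\bV^\vee,D^\vee)$, where
$$
D^\vee=C_0^\vee+\ldots+C_n^\vee,\qquad C_0^\vee=C_n,\qquad C_n^\vee=C_0.
$$
This completion is again standard, and we define $x^\vee=\Phi_0^\vee$,
$y^\vee$ and $D_\ext^\vee$ as in \ref{setup}.
\end{sit}

\subsection{Distinguished divisors and shears}

\begin{defi}\label{dist}
(\cite[Definition 1.20]{FKZ1}) The divisor $D_\ext$ is {\em distinguished}
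if, for $3\le i\le n$, each $D_\ext^{>i}$ is either empty or
non-contractible.
\end{defi}

By a {\em shear} of $(\bV,D)$ we mean a birational map of the form
$$
(x,y)\mapsto(x,\,y+p(x)),\qquad p\in x\,\C[x].
$$

\begin{lem}\label{shear}
If $D_\ext$ is distinguished, then every shear is an automorphism of
$X\setminus C_0$ and induces an automorphism of $V$.
\end{lem}

\begin{proof}
Let $s\in\C_+$ act on $\A^1\times\PP^1$ by $(x,y)\mapsto(x,y+sp(x))$. This
action fixes $C_2=\{x=0\}$ pointwise. We lift it through the blowups
composing $\Phi$ by checking that each center $z$ is a fixed point.

At every stage the connected group $\C_+$ preserves each component of the
fiber over $0$. So it fixes all nodes, and it acts trivially on every
component carrying at least two nodes. Hence $z$ is fixed, except possibly
when it is a smooth point of the reduced fiber on an end component
$E\ne C_2$.

In that case, the branches of $D_{(e)}$ at $E$ not containing $C_2$ are
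preimages of points of $E$. Their union is thus contractible, and it is
non-empty since $z$ is blown up. This is impossible for $E=C_i$, $i\ge3$,
because $D_\ext$ is distinguished. It is also impossible for $E$ in a
feather, because by (\ref{feather}) the union would contain no $(-1)$-curve.

So the action lifts to $X\setminus C_0$. It preserves $X\setminus D$ and
descends to $V=\operatorname{Spec}\mathcal O(X\setminus D)$.
\end{proof}

\section{Rigidity and the reverse completion}

\subsection{Jumping feathers}

\begin{defi}\label{rigid}
(\cite[2.11 and Definition 2.13]{FKZ1}) Consider reduced total transforms of
$\{0\}\times\PP^1$ under sequences of blowups which, like $D_{(e)}$, consist
of a chain $C_2+\ldots+C_n$ with feathers (\ref{feather}) attached, $C_2$
being the proper transform. A {\em formal specialization map} from one such
fiber to another is an isomorphism between the groups of cycles supported on
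them which
\begin{enumerate}[(i)]
\item preserves the intersection form;
\item sends effective cycles to effective cycles;
\item sends each $C_i$ to the curve $C_i$ of the target;
\item sends the curve $R_i$ of each feather to the curve $R_i$ of a feather
of the target.
\end{enumerate}
The divisor $D_\ext$ is {\em rigid} if every formal specialization map with
source or target $D_{(e)}$ sends, for all $i$, the bridges at $C_i$ to the
bridges at $C_i$.
\end{defi}

\begin{lem}\label{jump}
Let $2\le t<n$. In each of the following cases $D_\ext$ is not rigid.
\begin{enumerate}[(a)]
\item There is a feather $\fF\subseteq D_\ext^{\ge t+1}$ such that
$P=D_\ext^{\ge t+1}\ominus\fF$ is contractible.
\item There is a feather $\fF$ attached to $C_t$, and $P=D_\ext^{\ge t+1}$
is contractible. Moreover, some smooth curve germ $H$ crosses $C_t+P$
transversally at a smooth point lying on a curve $C_k$, $k>t$, and is smooth
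and transversal to $C_t$ after the contraction of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the bridge of $\fF$, and let $\sigma:X\to Y$ contract $P$ to a
point $z\in C_t$. In case (a) we have $z=B\cap C_t$, and we choose a general
point $z'\in C_t$. In case (b) the point $z$ lies on no other component of
the fiber, and we put $z'=B\cap C_t$. Take an isomorphism of analytic germs
$(Y,z)\to(Y,z')$ which preserves $C_t$ and, in case (b), sends $H$ to $B$.
It carries the blowups composing $\sigma$ to a sequence of blowups
$\sigma':X'\to Y$ over $z'$, with exceptional divisor $P'\cong P$.

The new fiber is again of the form in Definition \ref{rigid}. Indeed, its
dual graph differs from that of $D_{(e)}$ only in the weight of $B$ and in
the place where $\fF$ is attached, which is now $C_t$ in case (a) and $C_k$
in case (b). We mark the curves of the new fiber by a prime.

Every cycle on $D_{(e)}$ is uniquely an orthogonal sum $\sigma^*Z+Q$, with
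$Z$ a cycle on the fiber of $Y$ and $Q$ supported on $P$. Hence
$$
\delta(\sigma^*Z+Q)=\sigma'^*Z+Q'
$$
defines an isometry between the two groups of cycles. It sends every
component $C\ne B$ to $C'$; for $C=C_t$ this holds because the isomorphism
of germs preserves $C_t$. Furthermore,
$$
\delta^{-1}(B')=\sigma^*B>B\ \mbox{ in case (a)},\qquad
\delta(B)=\sigma'^*B>B'\ \mbox{ in case (b)}.
$$
So $\delta^{-1}$, respectively $\delta$, is a formal specialization map
which sends a bridge to a reducible cycle.
\end{proof}

\subsection{The reverse extended divisor}

\begin{sit}\label{corr}
Let $2\le t\le n$ and $j=n+2-t$. On $X_t$ the $0$-curve $C_{t-1}$ is a fiber
of a $\PP^1$-fibration $\psi$ with sections $C_t$ and $C_j^\vee$. In the
notation of (\ref{Xt}),
\begin{align*}
X_t\setminus(\Delta^\vee\cup C_{t-1})&=X\setminus(C_0\cup\ldots\cup C_{t-1}),\\
X_t\setminus(\Delta\cup C_{t-1})&=
X^\vee\setminus(C^\vee_0\cup\ldots\cup C^\vee_{j-1}).
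\end{align*}
The first open set contains $D_\ext^{>t}$ and the second contains
$(D_\ext^\vee)^{>j}$, so both divisors lie in fibers of $\psi$. Conversely,
\ref{setup} gives the following for a component $\Gamma\neq C_{t-1}$ of a
fiber of $\psi$:
\begin{equation}\label{miss}
\Gamma\cap\Delta^\vee=\emptyset\ \Rightarrow\ \Gamma\subseteq D_\ext,
\qquad\quad
\Gamma\cap\Delta=\emptyset\ \Rightarrow\ \Gamma\subseteq D^\vee_\ext.
\end{equation}
\end{sit}

\begin{proof}[Proof of Theorem \ref{dual}]
Suppose that $N=(D_\ext^\vee)^{>j}$ is non-empty and contractible for some
$j$ with $3\le j\le n$. We work on $X_t$, where $t=n+2-j<n$. The divisor
$C_j^\vee+N$ is connected, contains $\Delta^\vee$ and is disjoint from
$\Delta$.

Let $G$ be the fiber of $\psi$ containing $D_\ext^{\ge t+1}$. It is
connected, meets $C_j^\vee$ and is not contained in $N$. So it has a
component $H\not\subseteq N$ which meets $C_j^\vee+N$, and $H$ is not a
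boundary curve. If $H$ missed $\Delta$, then by (\ref{miss}) it would belong
to $D^\vee_\ext$ and hence to $N$. Thus $H$ meets some
$C_k\subseteq\Delta$. Here $k>t$, since the section $C_t$ meets only the
component $C_{t+1}$ of $G$.

After the contraction of $N$ the curve $H$ meets the section $C_j^\vee$. By
(F2) it has multiplicity $1$, and $G\ominus H$ is contractible. In
particular, the connected component $P$ of $G\ominus H$ containing
$C_{t+1}+\ldots+C_n$ is contractible. In the tree $G\cup C_j^\vee\cup N$ the
vertex $H$ separates $P$ from $C_j^\vee+N$. Hence $P\subseteq D_\ext$ by
(\ref{miss}), and so $P$ is the connected component of
$D_\ext^{\ge t+1}\ominus H$ containing $C_{t+1}$.

If $H$ belonged to $D_\ext$, it would be the bridge of a feather $\fF$ with
$P=D_\ext^{\ge t+1}\ominus\fF$. By Lemma \ref{jump}(a) this contradicts
rigidity. Therefore $H\not\subseteq D_\ext$ and $P=D_\ext^{\ge t+1}$. Once
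$P$ is contracted, $H$ is the fiber component met by the section $C_t$, so
it is smooth and transversal to $C_t$. Now Lemma \ref{jump}(b) shows that
{\em no feather is attached to $C_t$}.

Thus $D_\ext^{>t}=P$ is non-empty and contractible. As $D_\ext$ is
distinguished, we get $t=2$ and $\Delta^\vee=C_n^\vee$. By (\ref{miss}), $H$
is then the component of $G$ meeting the section $C_n^\vee$. So the
components of $N$ which meet $C_n^\vee$ lie in other fibers; let $G_1$ be
one of these. The component $\Gamma$ of $G_1$ meeting $C_2$ is not in $N$,
hence it misses $C_n^\vee$. By (\ref{miss}) it belongs to $D_\ext$. Being
different from $C_1$ and $C_3$, it is the bridge of a feather attached to
$C_2$, a contradiction.
\end{proof}

\section{Degree reduction}

\begin{sit}
Let $\varphi:V\to\A^1$ be an $\A^1$-fibration with general fiber
$L\cong\A^1$. For a nonzero regular function $f$ on $V$, we let
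$\deg_\varphi f$ be the degree of the polynomial $f|L$. Clearly
$\deg_{\varphi\circ\alpha}(f\circ\alpha)=\deg_\varphi f$ for
$\alpha\in\Aut(V)$. In this section nothing is assumed about $D_\ext$.
\end{sit}

\begin{prop}\label{reduction}
If $0<\deg_\varphi x\le\deg_\varphi x^\vee$, then there are an integer
$b\ge1$ and a constant $c\in\C$ such that
$\deg_\varphi(y-cx^b)<\deg_\varphi y$.
\end{prop}

\begin{proof}
There is a surface $Z$ obtained from each of $X$ and $X^\vee$ by inner
blowups of the boundary. To construct it, perform the blowups of the
reversion, skipping those already made, and omit the contractions. We
continue to blow up nodes of the boundary until none of them is a base point
of $\varphi$. The boundary of $Z$ is a chain with ends $C_0$ and $C_0^\vee$,
and $x,y,x^\vee$ are morphisms $Z\to\PP^1$ with poles on this chain only.

The closure $\bar L$ of $L$ meets the chain in a single point, which is not
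a node. Let $E$ be the component through this point, and write the chain as
$$
A+E+A^\vee,
$$
where $A$ is the part on the side of $C_0$. Let $a,b,a^\vee$ be the
multiplicities of $E$ in the polar divisors of $x,y,x^\vee$, respectively.
Then
$$
\deg_\varphi x=a\,(\bar L.E)\quad\mbox{and}\quad
\deg_\varphi x^\vee=a^\vee(\bar L.E),\qquad\mbox{so}\quad 0<a\le a^\vee.
$$
Since $x^\vee$ has no pole along $C_0=C_n^\vee$, we have $E\ne C_0$, and
likewise $E\ne C_0^\vee$. As $a>0$, the curve $E$ lies over the node
$C_0\cap C_1$ of $D$, whence $b\ge1$. The connected fiber $x^{-1}(\infty)$
contains $C_0$ and $E$, hence all of $A+E$. By (F1) $A$ is negative
definite, and similarly so is $A^\vee$.

\smallskip
{\it Claim. The function $\varphi$ has a base point $z\in E$, and one of
$A$, $A^\vee$ is contractible.}
\smallskip

If there were no base point, then $E$ would be horizontal and the fiber
$\varphi^{-1}(\infty)$ would lie in $A+A^\vee$, contrary to (F1). Resolve
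the base points minimally, and let $T$ be the exceptional divisor. At each
step the only base point is the point at infinity of $\bar L$. So the first
center is a point $z\in E$, and every later center lies on the exceptional
curve just created. Therefore the last exceptional curve $S$ is a section,
all other boundary curves are vertical, and the components of $T\ominus S$
have self-intersection $\le-2$.

The fiber $G=\varphi^{-1}(\infty)$ is now a connected component of the
boundary with $S$ removed. It cannot lie in the negative definite divisor
$T$, so it contains $A+E+A^\vee$. By (F2) we can contract $G$ onto its
component $M$ meeting $S$. If $M=E$, then $A$ is contractible. Otherwise
$M\subseteq T$, and $E$ is contracted at some step. Before this step only
curves of $A+A^\vee$ are contracted, since those of $T\cap G$ keep their
self-intersections $\le-2$. At this step $E$ has at most two neighbors in
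the fiber by (F1), and one of them is in $T$. Hence $A$ or $A^\vee$ has been
contracted entirely. This proves the claim.
\smallskip

If $A$ contracts to a point of $E$, then all multiplicities of
$x^*(\infty)$ along $A$ are divisible by $a$. That of $C_0$ equals $1$, so
$a=1$. In the same way $a^\vee=1$ if $A^\vee$ is contractible. Since
$a\le a^\vee$, we have $a=1$ in both cases.

Near $z$ the divisors of $x$ and $y$ on $Z$ are thus $-E$ and $-bE$. So
$y/x^b$ is regular at $z$; let $c$ be its value there. Then $(y-cx^b)/y$
vanishes at the point at infinity of every general fiber $L$, as required.
\end{proof}

\section{Applications}

By Theorem \ref{dual}, Theorem \ref{main} follows from the two results of
this section, neither of which refers to rigidity.

\subsection{Uniqueness of $\A^1$-fibrations}

\begin{thm}\label{fibrations}
Assume that $D_\ext$ and $D_\ext^\vee$ are distinguished. Then for every
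$\A^1$-fibration $\varphi:V\to\A^1$ there are $\alpha\in\Aut(V)$ and
$\beta\in\Aut(\A^1)$ with
$\beta\circ\varphi\circ\alpha\in\{\Phi_0,\Phi_0^\vee\}$. One can take for
$\alpha$ a product of shears of $(\bV,D)$ and $(\bV^\vee,D^\vee)$.
\end{thm}

\begin{proof}
By Lemma \ref{shear} the shears of the two completions generate a subgroup
of $\Aut(V)$. Let $d$ be the least value of $\min(\deg x,\deg x^\vee)$ on
the orbit of $\varphi$ under this subgroup. By symmetry we may assume that
$\deg_\varphi x=d$. Among the fibrations in the orbit with this property,
choose $\varphi$ with $\deg_\varphi y$ minimal.

If $d>0$, take $b,c$ as in Proposition \ref{reduction} and let $\alpha$ be
the shear $(x,y)\mapsto(x,y+cx^b)$. Then
$$
\deg_{\varphi\circ\alpha}x=d\qquad\mbox{and}\qquad
\deg_{\varphi\circ\alpha}y=\deg_\varphi(y-cx^b)<\deg_\varphi y,
$$
contrary to our choice. Hence $d=0$, so $\varphi$ and $x$ have the same
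general fibers. Thus $\varphi$ is a rational function of degree one in $x$.
It is a polynomial, because $\varphi$ is regular and $x:V\to\A^1$ is
surjective.
\end{proof}

\subsection{Uniqueness of standard completions}

\begin{thm}\label{completions}
If $D_\ext$ and $D_\ext^\vee$ are distinguished, then every standard
completion $(\bV',D')$ of $V$ is isomorphic to $(\bV,D)$ or to
$(\bV^\vee,D^\vee)$.
\end{thm}

\begin{proof}
Let $X'$, $C_i'$ and $\Phi'=(x',y')$ be associated with $(\bV',D')$ as in
\ref{setup}. We are free to compose the embedding $V\hookrightarrow\bV'$
with an automorphism of $V$. By Theorem \ref{fibrations} and symmetry we may
therefore assume, after an affine change of $x'$, that $x'=x$. The identity
of $V$ then extends to a birational map
$$
g:X\setminus C_0\dashrightarrow X'\setminus C_0'
$$
of surfaces proper over $\A^1$. If $g$ were not a morphism, the last
$(-1)$-curve in a minimal resolution of $g$ would be the proper transform of
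a vertical boundary curve $C_i'$, $i\ge2$. This is impossible as
$C_i'^2\le-2$. The same applies to $g^{-1}$, so $g$ is an isomorphism. It
sends the horizontal boundary curve $C_1$ to $C_1'$.

Hence $y'$, viewed via $\Phi$ as a function on $\A^1\times\PP^1$, has a
simple pole along $y=\infty$ and no other pole. This means that
$y'=u(x)y+p(x)$ with $u,p\in\C[x]$. Exchanging $y$ and $y'$ shows that
$u\in\C^*$. Composing with a shear, as Lemma \ref{shear} permits, we may
assume that $p$ is constant too. Now $\Phi$ and $\Phi'$ differ by an
automorphism of $\PP^1\times\PP^1$ which preserves $x$, and both are
isomorphisms over a neighborhood of $x=\infty$. So $g$ extends to an
isomorphism $(X,D)\to(X',D')$, which descends to $(\bV,D)\to(\bV',D')$.
\end{proof}

\begin{rem}\label{small}
Two Gizatullin surfaces have a standard zigzag not of the form
(\ref{zigzag}). For $[[0,0]]$ we have $V=\A^2$ and $X=\PP^1\times\PP^1$.
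Here Lemma \ref{shear} is evident, and Sections 3 and 4 apply with
$(x^\vee,y^\vee)=(y,x)$. For $[[0,0,0]]$ we have $V=\A^1\times\C^*$, and the
completion is again the quadric. Every affine line in this surface is a
fiber of the projection to $\C^*$, so the fibration is unique.
\end{rem}

\end{document}
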